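# The exact constant in Doob's inequality for several filtrations of finite length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cichomski and Osękowski proved an $L^p$ maximal inequality for a union of $k$ filtrations of length $n$. Their constant $C_{p,k}$ is optimal in the limit $n\to\infty$. We determine the best constant for every $n$, $k$ and $1<p<\infty$. It is at most $c_nC_{p,k}$, where $c_n<1$ is explicit and is the best factor independent of $k$. For $k$ arbitrary $\sigma$-fields it equals $\frac{p-1}{p}C_{p,k}$. We also find its asymptotics in $n$, and the best constants for filtrations of unequal lengths, for martingales indexed by finite trees, and for order statistics of maximal functions.

## 1. Introduction

Throughout, $1<p<\infty$ and $q=p/(p-1)$. Consider $k$ filtrations $\mathcal G_1^j\subseteq\dots\subseteq\mathcal G_n^j$, $1\le j\le k$, with no relation assumed between different filtrations. Let $D_p(n,k)$ be the least constant such that
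$$
\Big\|\max_{i\le n,\ j\le k}|\mathbb E(\xi\mid\mathcal G_i^j)|\Big\|_p\le D_p(n,k)\,\|\xi\|_p
$$
for all probability spaces, all such families and all $\xi\in L^p$. For real $\kappa\ge1$, let $C_{p,\kappa}\ge q$ be the unique positive root of
$$
(p-1)C^p-pC^{p-1}=\kappa-1. \tag{1}
$$

### Previously known results

Doob's inequality says that $D_p(n,1)\le q$. Cox [3] determined $D_p(n,1)$ and showed that $q-D_p(n,1)$ has order $n^{-2/3}$.

For several filtrations, Cichomski and Osękowski [2, Theorem 1.1] proved
$$
D_p(n,k)\le C_{p,k},\qquad \sup_n D_p(n,k)=C_{p,k}. \tag{2}
$$
The number $C_{p,2}$ is the norm of the uncentered Hardy–Littlewood maximal operator on the line, found by Grafakos and Montgomery-Smith [5]. For $n=1$, Dubins and Pitman [4] solved a related first-moment problem in which $\xi$ is the indicator of an event of given probability.

To my knowledge, for $k\ge2$ the estimate (2) is the best general bound in the literature, and $D_p(n,k)$ has not been determined for any finite $n$.

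### New results

For $0<b\le a$, define
$$
T_a(b)=\min_{0\le w\le1}\Big\{\big(wa^{1-q}+(1-w)b^{1-q}\big)^{1-p}-w\Big\}. \tag{3}
$$
This function is continuous and nondecreasing in $a$ and in $b$, and $T_a(b)\le b$. Put $T_a(b)=-\infty$ for $-\infty\le b\le0$. Writing $T_a^n$ for the $n$-th iterate, let
$$
K_n=\{(a,b):a\ge b>0,\ T_a^n(b)\ge0\},\qquad
d_n(\kappa)=\min_{(a,b)\in K_n}\big(a+(\kappa-1)b\big)^{1/p}.
$$

**Theorem 1 (the exact constant).** For all $n,k\ge1$,
$$D_p(n,k)=d_n(k).$$
More generally, for $k$ filtrations of lengths $n_1,\dots,n_k$, the $p$-th power of the best constant is
$$
\min_{\tau\ge0}\Big\{\tau+\sum_{j=1}^k\phi_{n_j}(\tau)\Big\},\qquad\text{where }\ \phi_n(\tau)=\min\{b:(\tau+b,b)\in K_n\}.
$$

This gives an explicit improvement of (2) for every choice of the parameters. Define
$$
c_0=0,\qquad c_n=\frac{p-1+c_{n-1}^{\,p}}{p}.
$$
Then $1/q=c_1<c_2<\dots<1$. For $p=2$ these numbers are $\frac12,\frac58,\frac{89}{128},\dots$

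**Theorem 2 (explicit bounds).** For all $n,k\ge1$,
$$
c_n\Big(\frac{k}{p-1}\Big)^{1/p}\le D_p(n,k)\le c_n\,C_{p,k}.
$$
For $n=1$ the upper bound is an equality. Thus, for arbitrary $\sigma$-fields $\mathcal G^1,\dots,\mathcal G^k$,
$$
\Big\|\max_{j\le k}|\mathbb E(\xi\mid\mathcal G^j)|\Big\|_p\le\frac{p-1}{p}\,C_{p,k}\,\|\xi\|_p,
$$
and this is sharp. For $p=2$ the constant is $(1+\sqrt k)/2$.

By (1), $C_{p,k}^p\sim k/(p-1)$ as $k\to\infty$. Hence, for each $n$, the factor $c_n$ cannot be replaced by a smaller one independent of $k$.

**Theorem 3 (asymptotics).** For $k\ge2$,
$$
\lim_{n\to\infty}n\big(C_{p,k}-D_p(n,k)\big)=\frac{2\,(C_{p,k}-1)\,C_{p,k}^{\,p}}{k-1}.
$$

The rate for several filtrations is therefore $n^{-1}$, in contrast with Cox's rate $n^{-2/3}$ for one filtration.

Theorem 1 is a special case of a result on partially ordered index sets. Let $S$ be a finite poset. An *$S$-model* consists of a probability space, a nonnegative $\xi\in L^p$, and $\sigma$-fields $(\mathcal G_t)_{t\in S}$ with $\mathcal G_s\subseteq\mathcal G_t$ whenever $s\le t$. Put $M_S\xi=\max_{t\in S}\mathbb E(\xi\mid\mathcal G_t)$, with $M_\emptyset\xi=0$. The *profile* of $S$ is
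$$
\phi_S(\tau)=\sup\mathbb E\big((M_S\xi)^p-\tau\xi^p\big)_+,\qquad\tau\ge0, \tag{4}
$$
where the supremum is over $S$-models with $\mathbb E\xi^p=1$. Since $|\mathbb E(\xi\mid\mathcal G)|\le\mathbb E(|\xi|\mid\mathcal G)$, the best constant in Doob's inequality for the index set $S$ is $D_p(S)=\phi_S(0)^{1/p}$.

**Theorem 4 (trees).** We have $\phi_\emptyset=0$, and the following rules hold for all finite posets.

(a) If $S^+$ is $S$ with a new greatest element added, then
$$
\phi_{S^+}(\tau)=\min\big\{b>0:\ \phi_S\big(\tau+b-T_{\tau+b}(b)\big)\le T_{\tau+b}(b)\big\}.
$$

(b) If $S$ is the disjoint union of mutually incomparable posets $S_1,\dots,S_k$, then
$$
\phi_S(\tau)=\min_{\sigma\ge\tau}\Big\{\sigma-\tau+\sum_{j=1}^k\phi_{S_j}(\sigma)\Big\}.
$$

These two operations generate every finite poset in which the elements above any given element form a chain. Theorem 4 thus determines the sharp Doob constant for every such forest. This includes the finite index sets of tree martingales (see [7]).

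**Theorem 5 (order statistics).** Let $1\le m\le k$, and let $M_{(m)}$ be the $m$-th largest of the $k$ variables $\max_{i\le n}|\mathbb E(\xi\mid\mathcal G_i^j)|$. The best constant in $\|M_{(m)}\|_p\le D\|\xi\|_p$ is $d_n(k/m)$. It is at most $c_nC_{p,k/m}$, with equality for $n=1$.

For posets that are not forests I do not find the exact constant, but it is determined within a factor $q$.

**Corollary 6.** If the largest antichain of a nonempty finite poset $S$ has $k$ elements and its longest chain has $n$ elements, then
$$
q^{-1}C_{p,k}\le D_p(S)\le d_n(k)\le c_nC_{p,k}.
$$

### Method

Rule (a) is a backward induction in the spirit of Cox [3]. The upper bound in rule (b) uses the truncation inequality of Lai and Robbins [6] for maxima of dependent variables. The couplings in Section 4 follow their idea of maximal dependence; see [1] for related bounds on order statistics.

The main step is to realize such couplings by conditional expectations of a single random variable. Lemma 10 does this using a power-law distribution, the classical near-extremizer in the inequalities of Hardy and Doob. The proofs do not use (2) or Cox's theorem.

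## 2. Preliminaries

The profile satisfies $0\le\phi_S\le|S|$ and is $1$-Lipschitz. If $S\ne\emptyset$, then $\phi_S>0$ everywhere: take trivial $\sigma$-fields and a variable $\xi$ that vanishes with positive probability.

For real $a\ge b$ and $m,x\ge0$, put
$$
U_{a,b}(m,x)=\max\{m^p-ax^p,\,-bx^p\}=\big(m^p-(a-b)x^p\big)_+-bx^p.
$$
Call $(a,b)$ *admissible for $S$* if $\mathbb E\,U_{a,b}(M_S\xi,\xi)\le0$ in every $S$-model. By homogeneity,
$$
(a,b)\text{ is admissible for }S\iff\phi_S(a-b)\le b. \tag{5}
$$
For $S=\emptyset$ this means $b\ge0$. For $S\neq\emptyset$ it forces $b>0$.

Call a model *elementary* if its probability space is finite, $\xi>0$ and $\mathbb E\xi^p=1$. Let $\Gamma_S$ be the set of all pairs
$$
(\theta,\gamma)=\big(\mathbb E[\xi^p\mathbf 1_A],\ \mathbb E[(M_S\xi)^p\mathbf 1_A]\big),
$$
where $A$ is an event in an elementary $S$-model.

**Lemma 7.** The set $\Gamma_S$ is bounded and convex, it contains $(0,0)$, and
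$$
\phi_S(\tau)=\sup_{(\theta,\gamma)\in\Gamma_S}(\gamma-\tau\theta).
$$

*Proof.* Clearly $(0,0)\in\Gamma_S\subseteq[0,1]\times[0,|S|]$. For convexity, take the disjoint union of two elementary models with weights $\alpha$ and $1-\alpha$, and include the two components as events in every $\sigma$-field.

For the formula, it suffices to show that the supremum in (4) may be restricted to elementary models. Take any model and $\varepsilon>0$. Choose a strictly positive simple $\xi'$ with $\|\xi-\xi'\|_p<\varepsilon$. Put $X_t=\mathbb E(\xi'\mid\mathcal G_t)$, and choose simple $\mathcal G_t$-measurable variables $V_t$ with $\|X_t-V_t\|_p<\varepsilon$.

The finite $\sigma$-fields $\mathcal H_t=\sigma(V_s:s\le t)\subseteq\mathcal G_t$ increase with $t$, and
$$
\|\mathbb E(\xi'\mid\mathcal H_t)-X_t\|_p=\|\mathbb E(X_t-V_t\mid\mathcal H_t)+V_t-X_t\|_p<2\varepsilon.
$$
So the new maximal function is within $3|S|\varepsilon$ of the old one in $L^p$. The new model lives on the atoms of a finite $\sigma$-field. Normalize $\xi'$ and let $\varepsilon\to0$. ∎

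Elementary models embed in every nonatomic probability space, so the constants $D_p(S)$ are sharp on each such space.

**Lemma 8.** Let $\Gamma\subseteq[0,\infty)^2$ be bounded and convex with $(0,0)\in\Gamma$, and let $\phi(\sigma)=\sup_\Gamma(\gamma-\sigma\theta)$. For $\tau\ge0$,
$$
\sup\{\gamma-\tau\theta:(\theta,\gamma)\in\Gamma,\ \theta\le1\}=\min_{\sigma\ge\tau}\{\sigma-\tau+\phi(\sigma)\}.
$$

*Proof.* If $\theta\le1$ and $\sigma\ge\tau$, then $\gamma-\tau\theta\le\sigma-\tau+\phi(\sigma)$.

Conversely, the function $h(u)=\sup\{\gamma-\tau\theta:(\theta,\gamma)\in\Gamma,\ \theta\le u\}$ is finite, concave and nondecreasing on $[0,\infty)$. Let $\lambda\ge0$ be a supergradient of $h$ at $1$. Every point of $\Gamma$ satisfies
$$\gamma-\tau\theta\le h(\theta)\le h(1)+\lambda(\theta-1).$$
Hence $\lambda+\phi(\tau+\lambda)\le h(1)$. ∎

## 3. Adding a greatest element

**Lemma 9.** Let $a\ge b>0$ and $\beta=T_a(b)$. Then $(a,b)$ is admissible for $S^+$ if and only if $(a,\beta)$ is admissible for $S$.

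*Proof.* Write $H(w)=(wa^{1-q}+(1-w)b^{1-q})^{1-p}$, so that $\beta=\min_{[0,1]}(H(w)-w)\le b$.

*Suppose that $(a,\beta)$ is admissible for $S$.* Take an $S^+$-model, and let $\mathcal G$ be the $\sigma$-field of the greatest element. Put $X=\mathbb E(\xi\mid\mathcal G)$ and $N=M_S\xi$. Both are $\mathcal G$-measurable, and $M_{S^+}\xi=\max(N,X)$. Let
$$
A=\{X^p>(a-b)\xi^p\},\qquad V=a\mathbf 1_A+b\mathbf 1_{A^c},\qquad W=\mathbb P(A\mid\mathcal G).
$$
Then $U_{a,b}(X,\xi)=X^p\mathbf 1_A-V\xi^p$. The conditional Hölder inequality gives
$$
X\le\mathbb E(V\xi^p\mid\mathcal G)^{1/p}\,\mathbb E(V^{1-q}\mid\mathcal G)^{1/q},
$$
that is, $\mathbb E(V\xi^p\mid\mathcal G)\ge H(W)X^p$. Therefore
$$
\mathbb E\big(U_{a,b}(X,\xi)\mid\mathcal G\big)\le(W-H(W))X^p\le-\beta X^p. \tag{6}
$$

Let $B=\{N>X\}\in\mathcal G$ and $\eta=\xi\mathbf 1_B+X\mathbf 1_{B^c}$. Then $\mathbb E(\eta\mid\mathcal G)=X$, so $M_S\eta=N$ by the tower property. Using (6) on $B^c$, and then $\beta\le b$, we get
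$$
\mathbb E\,U_{a,b}(M_{S^+}\xi,\xi)\le\mathbb E\big[U_{a,b}(N,\eta)\mathbf 1_B-\beta\eta^p\mathbf 1_{B^c}\big]\le\mathbb E\,U_{a,\beta}(M_S\eta,\eta)\le0.
$$

*Suppose that $(a,b)$ is admissible for $S^+$.* Let $w$ attain the minimum in (3), and put
$$
v=wa^{1-q}+(1-w)b^{1-q},\qquad y=a^{1-q}/v,\qquad z=b^{1-q}/v.
$$
Then $wy+(1-w)z=1$ and $way^p+(1-w)bz^p=H(w)$.

Take an $S$-model on $(\Omega,\mathcal F,\mathbb P)$ with variable $\eta$, and put $N=M_S\eta$. Enlarge the space by an independent coin that shows heads with probability $w$. Let $Z=y$ on heads and $Z=z$ on tails. Assign the original $\sigma$-field $\mathcal F$ to the new greatest element, and set
$$
B=\{N^p>(a-\beta)\eta^p\},\qquad\xi=\eta\mathbf 1_B+\eta Z\mathbf 1_{B^c}.
$$
Then $\mathbb E(\xi\mid\mathcal F)=\eta$, so $M:=M_{S^+}\xi=\max(N,\eta)$.

On $B$ we have $U_{a,b}(M,\xi)\ge N^p-a\eta^p=U_{a,\beta}(N,\eta)$. On $B^c$, bound $U_{a,b}$ from below by its first entry on heads and by its second entry on tails. This gives
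$$
\mathbb E\big(U_{a,b}(M,\xi)\mid\mathcal F\big)\ge\big[w(1-ay^p)-(1-w)bz^p\big]\eta^p=-\beta\eta^p=U_{a,\beta}(N,\eta).
$$
Hence $\mathbb E\,U_{a,\beta}(N,\eta)\le\mathbb E\,U_{a,b}(M,\xi)\le0$. ∎

Lemma 9 and (5) prove **Theorem 4(a)**.

By induction starting from the empty poset, Lemma 9 also shows that $K_n$ is exactly the set of pairs admissible for a chain of $n$ elements. By (5), $K_n$ is nonempty and closed in $\mathbb R^2$, so the minimum defining $d_n(\kappa)$ exists. Moreover, the function $\phi_n$ of Theorem 1 is the profile of this chain. Substituting $\tau=a-b$ gives
$$
d_n(\kappa)^p=\min_{\tau\ge0}\{\tau+\kappa\phi_n(\tau)\}. \tag{7}
$$

## 4. Disjoint unions

Let $S$ be the disjoint union of mutually incomparable posets $S_1,\dots,S_k$. Given elementary $S_j$-models $(\Omega_j,\mathbb P_j,\xi_j,(\mathcal H_t)_{t\in S_j})$, define a probability measure and a function on each $\Omega_j$ by
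$$
d\mathbb Q_j=\xi_j^p\,d\mathbb P_j,\qquad R_j=(M_{S_j}\xi_j/\xi_j)^p.
$$

**Lemma 10 (gluing).** Let $\pi$ be any probability measure on $\prod_j\Omega_j$ with marginals $\mathbb Q_j$. Let $F:[0,\infty)^k\to[0,\infty)$ be continuous and let $\varepsilon>0$. There is an $S$-model with $\xi>0$ such that
$$
\mathbb E\Big[\xi^pF\Big(\frac{(M_{S_1}\xi)^p}{\xi^p},\dots,\frac{(M_{S_k}\xi)^p}{\xi^p}\Big)\Big]\ge(1-\varepsilon)\,\mathbb E\xi^p\int F\big(R_1(\omega_1),\dots,R_k(\omega_k)\big)\,d\pi.
$$

*Proof.* Choose $\Lambda>1$ with $\Lambda^{-1}\le\xi_j\le\Lambda$ for all $j$, and let $L>\Lambda^4$. On $\big(\prod_j\Omega_j\big)\times[1,L]$ define
$$
d\mathbb P=c\,d\pi(\omega)\,x^{-p-1}dx,\qquad\xi(\omega,x)=x,\qquad Y_j=\frac{x}{\xi_j(\omega_j)},
$$
where $c$ is the normalizing constant. For $t\in S_j$, let $\mathcal G_t$ be generated by $Y_j$ and the events $\{\omega_j\in B\}$ with $B\in\mathcal H_t$. This is an $S$-model.

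For $o\in\Omega_j$, the substitution $x=y\,\xi_j(o)$ gives
$$
\mathbb P(\omega_j=o,\ Y_j\in dy)=c\,\mathbb Q_j(o)\,\xi_j(o)^{-p}\,y^{-p-1}\,\mathbf 1_{\{1\le y\xi_j(o)\le L\}}\,dy.
$$
Here $\mathbb Q_j(o)\xi_j(o)^{-p}=\mathbb P_j(o)$. When $\Lambda\le y\le L/\Lambda$, the indicator equals $1$ for every $o$. So, conditionally on the event $E_j=\{\Lambda\le Y_j\le L/\Lambda\}$, the coordinate $\omega_j$ has law $\mathbb P_j$ and is independent of $Y_j$.

For $t\in S_j$ we have $E_j\in\mathcal G_t$ and $\xi=Y_j\,\xi_j(\omega_j)$. It follows that
$$
\mathbb E(\xi\mid\mathcal G_t)=Y_j\,\mathbb E_{\mathbb P_j}(\xi_j\mid\mathcal H_t)(\omega_j)\quad\text{on }E_j.
$$
Thus $(M_{S_j}\xi/\xi)^p=R_j(\omega_j)$ on $E_j$.

Every $E_j$ contains the event $\{\Lambda^2\le x\le L/\Lambda^2\}$, and $\xi^p\,d\mathbb P=c\,d\pi\,dx/x$. Hence the left side of the claimed inequality is at least $c(\log L-4\log\Lambda)\int F\,d\pi$, while $\mathbb E\xi^p=c\log L$. Take $L$ large. ∎

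**Proof of Theorem 4(b).** In any $S$-model, and for $\sigma\ge\tau$, we have pointwise
$$
\big((M_S\xi)^p-\tau\xi^p\big)_+\le(\sigma-\tau)\xi^p+\sum_j\big((M_{S_j}\xi)^p-\sigma\xi^p\big)_+.
$$
Taking expectations gives the upper bound.

For the lower bound, take $(\theta_j,\gamma_j)\in\Gamma_{S_j}$ with $\sum_j\theta_j\le1$, realized by events $A_j$ in elementary models. Thus $\mathbb Q_j(A_j)=\theta_j$ and $\int_{A_j}R_j\,d\mathbb Q_j=\gamma_j$.

Draw $J\in\{0,1,\dots,k\}$ so that $J=j$ has probability $\theta_j$ for each $j\ge1$. Given $J$, draw $\omega_j$ from $\mathbb Q_j(\cdot\mid A_j)$ if $j=J$, and from $\mathbb Q_j(\cdot\mid A_j^c)$ otherwise. Conditioning on a null event is called for only with probability zero.

The resulting law $\pi$ has marginals $\mathbb Q_j$, and under $\pi$ the events $\{\omega_j\in A_j\}$ are almost surely disjoint. Lemma 10 with $F(r)=(\max_jr_j-\tau)_+$ gives
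$$
\phi_S(\tau)\ge\int\big(\max_jR_j-\tau\big)_+d\pi\ge\sum_j\int_{A_j}(R_j-\tau)\,d\mathbb Q_j=\sum_j(\gamma_j-\tau\theta_j).
$$
Now apply Lemma 8 to $\Gamma=\Gamma_{S_1}+\dots+\Gamma_{S_k}$. By Lemma 7, the corresponding function $\phi$ is $\sum_j\phi_{S_j}$. ∎

**Proof of Theorem 1.** Apply Theorem 4(b) to $k$ chains, with $\tau=0$. For equal lengths, use (7). ∎

**Proof of Theorem 5.** Put $\kappa=k/m$. We may assume $\xi\ge0$. Let $M_j$ be the maximal function of the $j$-th filtration. At least $m$ of the $M_j$ are at least $M_{(m)}$, so
$$
M_{(m)}^p\le\tau\xi^p+\frac1m\sum_{j=1}^k(M_j^p-\tau\xi^p)_+.
$$
By (7), the best constant $D$ is at most $d_n(\kappa)$.

Conversely, let $S$ be the chain of $n$ elements. Take $(\theta,\gamma)\in\Gamma_S$ with $\kappa\theta\le1$, realized by an event $A$, and use $k$ copies of the corresponding elementary model.

With probability $\kappa\theta$, let $J$ be a uniformly random $m$-element subset of $\{1,\dots,k\}$; otherwise let $J=\emptyset$. Give all coordinates $\omega_j$, $j\in J$, one common value drawn from $\mathbb Q(\cdot\mid A)$. Draw the other coordinates from $\mathbb Q(\cdot\mid A^c)$.

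Each $j$ belongs to $J$ with probability $\theta$, so all marginals equal $\mathbb Q$. The $m$-th largest of the numbers $R(\omega_j)$ has expectation at least $\kappa\gamma$. Lemma 10, with $F$ the $m$-th largest coordinate, gives $D^p\ge\kappa\gamma$. Lemma 8 for $\Gamma=\kappa\Gamma_S$ and $\tau=0$, together with (7), now gives $D\ge d_n(\kappa)$.

The remaining assertions follow from Section 5, where the bounds on $d_n(\kappa)$ are proved for all real $\kappa\ge1$. ∎

## 5. Explicit bounds

For $a\ge b>0$, write
$$
\rho=(b/a)^{q-1},\qquad g=g(a,b)=(p-1)\,b\,(1-\rho).
$$
For $s>0$, put $\Psi(s)=ps^{-1/q}-(p-1)s^{-1}$.

**Lemma 11.** We have $T_a(b)=b$ if and only if $g\ge1$. If $a>b$, then $T_a(b)\ge b\Psi(g)$, with equality when $\rho^p\le g\le1$.

*Proof.* If $a=b$, then $g=0$ and $T_a(b)=b-1$. If $a>b$, substitute $u=1-w(1-\rho)$ in (3) to get
$$
T_a(b)=b\min_{\rho\le u\le1}\Big\{u^{1-p}-\frac{(p-1)(1-u)}{g}\Big\}.
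$$
The expression in braces is strictly convex on $(0,\infty)$ and equals $1$ at $u=1$. Its minimum on $(0,\infty)$ is $\Psi(g)$, attained at $u=g^{1/p}$. All the claims follow. ∎

Fix a real $\kappa\ge1$ and write $C=C_{p,\kappa}$. By (1) and the weighted AM–GM inequality,
$$
a+(\kappa-1)b-C^pg(a,b)=a+(p-1)C^pb^qa^{1-q}-pC^{p-1}b\ge0, \tag{8}
$$
with equality exactly when $a=C^{p-1}b$. Put
$$
b_*=\frac{C}{(p-1)(C-1)},\qquad a_*=C^{p-1}b_*.
$$
At $(a_*,b_*)$ we have $\rho=1/C$, $g=1$ and $a_*+(\kappa-1)b_*=C^p$.

**Proof of Theorem 2.** We prove the assertions for $d_n(\kappa)$.

*Upper bound.* Let $a=c_n^pa_*$. Since $g$ is homogeneous of degree one, $g(c_i^pa_*,c_i^pb_*)=c_i^p$. For $1\le i\le n$, monotonicity and Lemma 11 give
$$
T_a(c_i^pb_*)\ge T_{c_i^pa_*}(c_i^pb_*)\ge c_i^pb_*\Psi(c_i^p)=(pc_i-p+1)\,b_*=c_{i-1}^pb_*.
$$
Iterating, $T_a^n(c_n^pb_*)\ge0$. Thus $(c_n^pa_*,c_n^pb_*)\in K_n$, and $d_n(\kappa)\le c_nC$.

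*Lower bound.* We show by induction on $n$ that
$$
(a,b)\in K_n\ \Longrightarrow\ (p-1)b\ge c_n^p. \tag{9}
$$
Write $(p-1)b=x^p$. We may assume $0<x<1$. Taking $w=1-x$ in (3) and dropping the term $wa^{1-q}$, we get
$$
(p-1)T_a(b)\le(p-1)\big(bx^{1-p}-1+x\big)=px-p+1.
$$
The left side is at least $c_{n-1}^p$. For $n=1$ this is the definition of $K_1$. For $n>1$ it is the induction hypothesis applied to $(a,T_a(b))\in K_{n-1}$. Hence $x\ge c_n$, which proves (9). Since $a+(\kappa-1)b\ge\kappa b$, we obtain $d_n(\kappa)^p\ge\kappa c_n^p/(p-1)$.

*Equality for $n=1$.* Let $(a,b)\in K_1$. Put $y=q/C\le1$ and $w=(q-1)/(q-y)$. Let $\xi$ equal $y$ with probability $w$, and $q$ otherwise, so that $\mathbb E\xi=1$. Admissibility, applied with the trivial $\sigma$-field, gives
$$
w(1-ay^p)-(1-w)bq^p\le0.
$$
By (1),
$$
\frac{(1-w)q^p}{wy^p}=(p-1)\Big(1-\frac qC\Big)C^p=\kappa-1.
$$
Dividing the previous inequality by $wy^p$ therefore gives $a+(\kappa-1)b\ge y^{-p}=(c_1C)^p$. ∎

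**Proof of Corollary 6.** By Dilworth's theorem, $S$ is a union of $k$ chains, each with at most $n$ elements. So $D_p(S)\le D_p(n,k)$.

Conversely, place arbitrary $\sigma$-fields $\mathcal H_s$ on an antichain $A$ of size $k$. For $t\in S$, let $\mathcal G_t$ be generated by the $\mathcal H_s$ with $s\in A$ and $s\le t$. This family is increasing and $\mathcal G_s=\mathcal H_s$ for $s\in A$. Hence $D_p(S)\ge D_p(1,k)$. Apply Theorems 1 and 2. ∎

**Example.** Let $p=2$, and let $S$ be the tree with $k$ incomparable elements below one root. For $\sigma\ge1$, Lemma 11 shows that $T_{\sigma+b}(b)\ge0$ exactly when $g=b\sigma/(\sigma+b)\ge\frac14$. So $\phi_1(\sigma)=\sigma/(4\sigma-1)$. Since $T_b(b)=b-1$, Theorem 4 gives
$$
D_2(S)^2=\min_{\sigma\ge1}\Big\{\sigma+\frac{k\sigma}{4\sigma-1}\Big\}=
\begin{cases}1+k/3,&k\le9,\\[2pt](1+\sqrt k)^2/4,&k\ge9.\end{cases}
$$

## 6. Proof of Theorem 3

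Fix a real $\kappa>1$ and keep the notation of Section 5. Now $C>q$. Put $\ell=c_1^p/(p-1)$. By (9), $b\ge\ell$ on every $K_n$. The sets $K_n$ decrease with $n$, because $T_a(b)\le b$.

**Step 1: the smallest fixed point of $T_a$.** We have $\partial_bg=p-1-p\rho$. So $g(a,\cdot)$ is strictly concave, tends to $0$ as $b\to0$, and attains its maximum $aq^{-p}$ at $\rho=1/q$.

For $a>q^p$, let $\beta(a)$ be the smaller root of $g(a,b)=1$. This root is simple, so $\beta$ is smooth. At $(a_*,b_*)$ we have $g=1$ and $\rho=1/C<1/q$. Hence $a_*>q^p$ and $\beta(a_*)=b_*$. Fix a compact interval $I\subset(q^p,\infty)$ with $a_*$ in its interior.

For $a\in I$ and $0<b\le\beta(a)$ we have $\rho<1/q$, and so
$$
1\ge g=(p-1)a\rho^{p-1}(1-\rho)\ge a\rho^p\ge\rho^p.
$$
By Lemma 11, $T_a(b)=b\Psi(g(a,b))$ in this range, and $T_a(b)<b$ unless $b=\beta(a)$. Since $\Psi(1)=1$, $\Psi'(1)=0$ and $\Psi''(1)=-1/q$, Taylor's formula gives
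$$
b-T_a(b)=\lambda(a)\,(\beta(a)-b)^2+O\big((\beta(a)-b)^3\big), \tag{10}
$$
uniformly for $a\in I$ and $\ell\le b\le\beta(a)$. Here
$$
\lambda(a)=\frac{\beta(a)}{2q}\,\big(\partial_bg(a,\beta(a))\big)^2
$$
is positive and continuous on $I$.

**Step 2: the lower boundary of $K_n$.** For $a\in I$, put $b_0(a)=0$ and $b_n(a)=\min\{b:(a,b)\in K_n\}$ for $n\ge1$. Since $\beta(a)$ is a fixed point of $T_a$, we have $\ell\le b_n(a)\le\beta(a)$ for $n\ge1$.

By monotonicity of $T_a$, a number $b\in(0,a]$ satisfies $(a,b)\in K_{n+1}$ exactly when $T_a(b)\ge b_n(a)$. By continuity,
$$
T_a(b_{n+1}(a))=b_n(a).
$$
It follows by induction that $\delta_n(a)=\beta(a)-b_n(a)$ is positive and decreasing in $n$.

Moreover, $\delta_n\to0$ uniformly on $I$. Indeed, for $\varepsilon>0$ the function $b-T_a(b)$ has a positive lower bound $\mu$ on the compact set $\{a\in I,\ \ell\le b\le\beta(a)-\varepsilon\}$. If $\delta_n(a)\ge\varepsilon$, then $\max I\ge b_n(a)\ge n\mu$, which is impossible for large $n$.

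By (10), $\delta_n-\delta_{n+1}=\lambda\delta_{n+1}^2+O(\delta_{n+1}^3)$. The differences
$$
\frac1{\delta_{n+1}}-\frac1{\delta_n}=\frac{\delta_n-\delta_{n+1}}{\delta_n\delta_{n+1}}
$$
are therefore uniformly bounded and converge to $\lambda$ uniformly on $I$. Summing them, we get
$$
n\,\delta_n(a)\to1/\lambda(a)\quad\text{uniformly on }I. \tag{11}
$$

**Step 3: the minimizers.** Let $(a_n,b_n')\in K_n$ attain the minimum defining $d_n(\kappa)$. This sequence is bounded, because $d_n(\kappa)\le C$. Let $(a,b)$ be a limit point. It lies in every $K_n$, and $a+(\kappa-1)b\le C^p$.

The iterates $T_a^i(b)$ are nonincreasing and at least $\ell$. They converge to a fixed point $b'\le b$ of $T_a$, and $g(a,b')\ge1$ by Lemma 11. By (8),
$$
C^p\le C^pg(a,b')\le a+(\kappa-1)b'\le C^p.
$$
Equality holds throughout, which forces $(a,b')=(a_*,b_*)$. Hence $a_n\to a_*$.

**Step 4: conclusion.** For large $n$ we have $a_n\in I$, and $b_n'=b_n(a_n)$ because $\kappa>1$. By (8), $a_n+(\kappa-1)\beta(a_n)\ge C^p$. Comparing also with the point $(a_*,b_n(a_*))\in K_n$, we obtain
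$$
(\kappa-1)\,\delta_n(a_*)\le C^p-d_n(\kappa)^p\le(\kappa-1)\,\delta_n(a_n).
$$
By (11), $n\big(C^p-d_n(\kappa)^p\big)\to(\kappa-1)/\lambda(a_*)$.

By (1), $\partial_bg(a_*,b_*)=p-1-p/C=(\kappa-1)C^{-p}$, so
$$
\lambda(a_*)=\frac{(\kappa-1)^2}{2p\,(C-1)\,C^{2p-1}}.
$$
Since $C^p-d_n(\kappa)^p\sim pC^{p-1}\big(C-d_n(\kappa)\big)$, we conclude that
$$
n\big(C-d_n(\kappa)\big)\to\frac{2(C-1)C^p}{\kappa-1}.
$$
Taking $\kappa=k$ proves Theorem 3. ∎

## References

[1] D. Bertsimas, K. Natarajan and C.-P. Teo, *Tight bounds on expected order statistics*, Probab. Engrg. Inform. Sci. 20 (2006).

[2] S. Cichomski and A. Osękowski, *Doob's estimate for coherent random variables and maximal operators on trees*, arXiv:2211.02434 (2022).

[3] D. C. Cox, *Some sharp martingale inequalities related to Doob's inequality*, in: Inequalities in Statistics and Probability, IMS Lecture Notes Monogr. Ser. 5 (1984), 78–83.

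[4] L. E. Dubins and J. Pitman, *A maximal inequality for skew fields*, Z. Wahrsch. Verw. Gebiete 52 (1980), 219–227.

[5] L. Grafakos and S. Montgomery-Smith, *Best constants for uncentred maximal functions*, Bull. London Math. Soc. 29 (1997), 60–64.

[6] T. L. Lai and H. Robbins, *A class of dependent random variables and their maxima*, Z. Wahrsch. Verw. Gebiete 42 (1978), 89–111.

[7] F. Weisz, *Martingale Hardy Spaces and their Applications in Fourier Analysis*, Lecture Notes in Math. 1568, Springer, 1994.
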